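\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CN}{\mathcal{C}_{\mathcal{N}}}

\begin{document}

\title{\bf Positive least energy solutions of a critical elliptic system with logarithmic terms: a short proof by concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hajaiej, Liu, Song and Zou on positive least energy solutions of
\[
-\Delta u=\lambda_1u+\mu_1u^3+\beta uv^2+\theta_1u\log u^2,\qquad
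-\Delta v=\lambda_2v+\mu_2v^3+\beta u^2v+\theta_2v\log v^2
\]
with Dirichlet conditions on a bounded domain of $\R^4$, where $\lambda_i\in\R$ and $\mu_i,\theta_i>0$. The proof is a direct minimization, based on the concavity of the energy in the squared amplitudes of the components. It uses no Palais--Smale sequences and no existence result for the scalar equation or the limit system. It also replaces the assumption that $|\beta|$ is small by $-\sqrt{\mu_1\mu_2}<\beta\le\sqrt{\mu_1\mu_2}$, and it keeps the explicit threshold for large $\beta$.
\end{abstract}

\section{Introduction}

We are concerned with the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u=\lambda_1u+\mu_1u^3+\beta uv^2+\theta_1u\log u^2 &\text{in }\Omega,\\
-\Delta v=\lambda_2v+\mu_2v^3+\beta u^2v+\theta_2v\log v^2 &\text{in }\Omega,\\
u=v=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
on a bounded smooth domain $\Omega\subset\R^4$. It describes standing waves of two Schr\"odinger equations with cubic interactions and the logarithmic self-interaction of \cite{BM}. In dimension four the cubic terms have critical Sobolev growth.

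Without the logarithms, the scalar equation is the problem of Br\'ezis and Nirenberg \cite{BN}. The corresponding system was treated by Chen and Zou \cite{CZ}, and systems with more components by Tavares and You \cite{TY}. For a single equation, Deng, He, Pan and Zhong \cite{DHPZ} found that a logarithmic term with positive coefficient produces a positive ground state, whatever the linear term. Hajaiej, Liu, Song and Zou \cite{HLSZ} then obtained positive least energy solutions of \eqref{sys} when $\theta_1,\theta_2>0$ and either $|\beta|$ is small or $\beta$ is large. Our purpose is to give a simpler proof of this theorem. The results of \cite{HLSZ} for negative $\theta_i$ are of a different kind and are not considered here.

We keep the variational setting of \cite{HLSZ}. Let $\cH=H_0^1(\Omega)\times H_0^1(\Omega)$, $\|u\|^2=\int|\nabla u|^2$, $u^+=\max\{u,0\}$, and
\[
q(X,Y)=\mu_1X^2+2\beta XY+\mu_2Y^2,\qquad F_i(z)=\tfrac12z^2(\lambda_i-\theta_i+\theta_i\log z^2).
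\]
The critical points of the $C^1$ functional
\[
\cL(u,v)=\frac12\big(\|u\|^2+\|v\|^2\big)-\int\big(F_1(u^+)+F_2(v^+)\big)-\frac14\int q\big((u^+)^2,(v^+)^2\big)
\]
on $\cH$ are the nonnegative weak solutions of \eqref{sys}. The energy of a pair of arbitrary sign is the untruncated expression, which equals $\cL(|u|,|v|)$. A solution is \emph{fully nontrivial} if neither component vanishes identically. It is a \emph{least energy solution} if, in addition, no fully nontrivial solution has smaller energy. Put
\[
\cN=\{(u,v)\in\cH:\ u\ne0,\ v\ne0,\ \cL'(u,v)(u,0)=\cL'(u,v)(0,v)=0\},\qquad \CN=\inf_{\cN}\cL,
\]
and
\begin{equation}\label{beta2}
\Lambda=\min_{i=1,2}\frac{\mu_i}{(\mu_i+\theta_ie^{\lambda_i/\theta_i-1})^2},\qquad
\beta_2=\Lambda^{-1}+\sqrt{(\Lambda^{-1}-\mu_1)(\Lambda^{-1}-\mu_2)}.
\end{equation}
For $\mu_i,\theta_i>0$ we have $\Lambda^{-1}>\max\{\mu_1,\mu_2\}$. Hence $\beta_2$ is real and $\beta_2>\max\{\mu_1,\mu_2\}$. It is the larger root of
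$\beta^2-2\Lambda^{-1}\beta+\Lambda^{-1}(\mu_1+\mu_2)-\mu_1\mu_2=0$.

\begin{theorem}\label{main}
Let $\lambda_i\in\R$ and $\mu_i,\theta_i>0$ for $i=1,2$. Suppose that either
\begin{enumerate}
\item[\rm(I)] $-\sqrt{\mu_1\mu_2}<\beta\le\sqrt{\mu_1\mu_2}$, or
\item[\rm(II)] $\beta\ge\beta_2$.
\end{enumerate}
Then \eqref{sys} has a least energy solution $(u,v)\in\cN$ with $u,v>0$ in $\Omega$ and $\cL(u,v)=\CN$.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{HLSZ} gives this conclusion for $\beta\in(-\beta_0,0)\cup(0,\beta_1)\cup(\beta_2,\infty)$, with certain $\beta_0,\beta_1\in(0,\min\{\mu_1,\mu_2\}]$ and the same $\beta_2$. Theorem \ref{main} contains all three parts of it, with $\beta_0=\beta_1=\min\{\mu_1,\mu_2\}$. It also bears on the question of optimal ranges raised in \cite[Remark 1.3]{HLSZ}. The number $-\sqrt{\mu_1\mu_2}$ cannot be lowered, because $\CN=-\infty$ below it (Remark \ref{sharp}). We make no claim for $\sqrt{\mu_1\mu_2}<\beta<\beta_2$.
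\end{remark}

\begin{remark}
The proof in \cite{HLSZ}, the only one we know, produces Palais--Smale sequences, on $\cN$ for small $|\beta|$ and by the mountain pass theorem for large $\beta$. It relies on the scalar ground states of \cite{DHPZ}, the least energy of the limit system from \cite{CZ}, the logarithmic Sobolev inequality, and uniform estimates on $\cN$. None of these is needed below. We minimize $\max_{s,t}\cL(\sqrt s\,u,\sqrt t\,v)$ under an $L^4$ normalization, which makes boundedness immediate. The Br\'ezis--Lieb lemma splits the limit into two concave functions of $(s,t)$. The main step is to compare each of them with its tangent plane, see \eqref{key}. This takes the place of the equation that the weak limit of a Palais--Smale sequence would satisfy. All the strict energy inequalities come from one test function.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Direct minimization through the Br\'ezis--Lieb lemma is Lieb's argument in \cite[Lemma 1.2]{BN}. Reducing a Nehari problem to a product of spheres is the approach of Clapp and Szulkin \cite{CS}, and concavity in the squared amplitudes is used for cubic systems by Soave \cite{So}. The levels in Proposition \ref{est} are modelled on those of \cite{CZ,HLSZ}. That the logarithm rewards bubbles of small support was observed in \cite{DHPZ}; Lemma \ref{test} is a short derivation of this fact. From \cite{HLSZ} we take the use of the logarithm to keep maxima off the coordinate axes, and the lower bound \eqref{semi}. The concluding positivity argument follows \cite{DHPZ,HLSZ}.
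\end{remark}

We write $|\cdot|_p$ for the $L^p$ norm and extend functions in $H_0^1$ by zero. The letter $S$ stands for the best constant in $S|u|_4^2\le\|u\|^2$ on $\R^4$. Equality holds for $u=\varepsilon/(\varepsilon^2+|x|^2)$, $\varepsilon>0$ \cite{Ta}. Besides this and linear elliptic regularity, we quote three classical results.
\begin{itemize}
\item \emph{Br\'ezis--Lieb} \cite{BL}. If complex valued functions $f_n$ are bounded in $L^4$ and $f_n\to f$ a.e., then $|f_n|_4^4-|f_n-f|_4^4\to|f|_4^4$.
\item \emph{Br\'ezis--Kato} \cite[Lemma B.3]{St}. If $w\in H_0^1(\Omega)$ solves $-\Delta w=f$ weakly, with $|f|\le V(1+|w|)$ and $V\in L^2(\Omega)$, then $w\in L^p(\Omega)$ for all $p<\infty$.
\item \emph{V\'azquez} \cite{Va}. Let $h$ be continuous and nondecreasing on $[0,\infty)$, with $h(0)=0$ and $\int_0^1(zh(z))^{-1/2}dz=\infty$. If $0\le w\in C^2(\Omega)$ and $\Delta w\le h(w)$, then $w\equiv0$ or $w>0$ in $\Omega$.
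\end{itemize}
Section \ref{S2} sets up the minimization problem and estimates its level. Section \ref{S3} proves Theorem \ref{main}.

\section{Preliminary results}\label{S2}

From now on (I) or (II) holds. In both cases there is $\gamma>0$ with
\begin{equation}\label{coer}
q(X,Y)\ge\gamma(X^2+Y^2)\qquad\text{for }X,Y\ge0.
\end{equation}
Let $q_+$ be the form $q$ with $\beta$ replaced by $\max\{\beta,0\}$, and put
\[
g(X,Y)=\frac S2(X+Y)-\frac14q_+(X,Y),\qquad X,Y\ge0.
\]
In case (I), $q$ and $q_+$ are nonnegative on all of $\R^2$, and hence convex.

\subsection{The Nehari set}

For $(u,v)\in\cH$ and $s,t\ge0$ let $\Phi_{u,v}(s,t)=\cL(\sqrt s\,u,\sqrt t\,v)$. If $u,v\ge0$, then
\begin{equation}\label{Phi}
\Phi_{u,v}(s,t)=\frac s2N_1(u)+\frac t2N_2(v)+\frac{\theta_1}2|u|_2^2\,\eta(s)+\frac{\theta_2}2|v|_2^2\,\eta(t)-\frac14\int q(su^2,tv^2),
\end{equation}
where
\[
N_i(u)=\|u\|^2-\int u^2(\lambda_i+\theta_i\log u^2),\qquad \eta(s)=s-s\log s,\quad\eta(0)=0.
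\]
Note that $\eta\le1$, $\eta''<0$ and $\eta'(0+)=+\infty$. To treat the two cases together, we define
\[
\begin{array}{lll}
\text{in case (I):}& T=[0,\infty)^2, & \cP=\{(u,v)\in\cH: u,v\ge0,\ u\neq0,\ v\ne0\},\\[2pt]
\text{in case (II):}& T=\{(t,t):t\ge0\}, & \cP=\{(u,v)\in\cH: u,v\ge0,\ (u,v)\ne(0,0)\}.
\end{array}
\]
We let $\cM=\cN$ in case (I), and $\cM=\{(u,v)\ne(0,0):\cL'(u,v)(u,v)=0\}$ in case (II).

By \eqref{Phi}, $\Phi_{u,v}$ is concave on $T$ whenever $u,v\ge0$. If $(u,v)\in\cP$, then $\Phi_{u,v}|_T$ has negative definite Hessian where $s,t>0$, and it tends to $-\infty$ at infinity by \eqref{coer}. So it has a maximum point, and there $s,t>0$ because $\eta'(0+)=+\infty$. Set
\[
m(u,v)=\max_T\Phi_{u,v}\ge0,\qquad c=\inf_{\cP}m.
\]
The value of $m$ is unchanged if $(u,v)$ is replaced by $(\sqrt s\,u,\sqrt t\,v)$ with $(s,t)\in T$ and $s,t>0$.

\begin{lemma}\label{nehari}
We have $c=\inf_{\cM}\cL$. If $m$ attains its infimum on $\cP$, then $\cL$ has a critical point in $\cP$ at level $c$.
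\end{lemma}

\begin{proof}
Each $(u,v)\in\cP$ can be rescaled so that the maximum point is $(1,1)$. Then $(u,v)\in\cM$ and $\cL(u,v)=m(u,v)$. Conversely, let $(u,v)\in\cM$. The equations defining $\cM$ force $(u^+,v^+)\in\cP$. The function
\[
\Phi_{u,v}=\Phi_{u^+,v^+}+\frac s2\|u-u^+\|^2+\frac t2\|v-v^+\|^2
\]
is concave on $T$ and stationary at $(1,1)$. Hence $\cL(u,v)=\max_T\Phi_{u,v}\ge m(u^+,v^+)\ge c$. This proves the first claim.

Now let $(u,v)\in\cP$ minimize $m$, rescaled as above, so that it minimizes $\cL$ on $\cM$. In case (I) put $G(u,v)=(\cL'(u,v)(u,0),\cL'(u,v)(0,v))$ and $Z=\operatorname{span}\{(u,0),(0,v)\}$. In case (II) put $G(u,v)=\cL'(u,v)(u,v)$ and $Z=\operatorname{span}\{(u,v)\}$. The map $G$ is $C^1$, since $z^2\log z^2$ is $C^1$ with derivative $O(1+z^2)$, and $\cM=G^{-1}(0)$ near $(u,v)$. The matrix of $G'(u,v)|_Z$ is four times the Hessian of $\Phi_{u,v}|_T$ at the stationary point $(1,1)$, so it is invertible. The multiplier rule therefore gives $\cL'(u,v)=\alpha\cdot G'(u,v)$. Since $\cL'(u,v)$ vanishes on $Z$, we get $\alpha=0$.
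\end{proof}

\begin{lemma}\label{split}
Let $(u_n,v_n)\in\cP$ be bounded in $L^4\times L^4$, with $m(u_n,v_n)\to c$. Then there are nonnegative $u,v\in H_0^1(\Omega)$ and numbers $a,b\ge0$ such that, along a subsequence, $|u_n|_4^4\to|u|_4^4+a^2$ and $|v_n|_4^4\to|v|_4^4+b^2$, and
\begin{equation}\label{spl}
\Phi_{u,v}(s,t)+g(as,bt)\le c\qquad\text{for all }(s,t)\in T.
\end{equation}
\end{lemma}

\begin{proof}
Since $\cL(u_n,v_n)\le m(u_n,v_n)$ and $|F_i(z)|\le C(1+|z|^3)$, the sequence is bounded in $\cH$. Pass to a subsequence converging to $(u,v)$ weakly in $\cH$, strongly in $L^3\times L^3$ and a.e. Put $w_n=u_n-u$ and $z_n=v_n-v$. We may assume that $|w_n|_4^2\to a$ and $|z_n|_4^2\to b$.

Apply the Br\'ezis--Lieb lemma to $u_n$, $v_n$ and $u_n+\mathrm{i}v_n$, noting that $2u^2v^2=|u+\mathrm{i}v|^4-u^4-v^4$. This gives the limits of the $L^4$ norms. As the integrals of $F_1$ and $F_2$ converge, it also gives, for fixed $(s,t)\in T$,
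\begin{align*}
m(u_n,v_n)\ge\Phi_{u_n,v_n}(s,t)&=\Phi_{u,v}(s,t)+\frac s2\|w_n\|^2+\frac t2\|z_n\|^2-\frac14\int q(sw_n^2,tz_n^2)+o(1)\\
&\ge\Phi_{u,v}(s,t)+g\big(s|w_n|_4^2,\,t|z_n|_4^2\big)+o(1).
\end{align*}
The last step uses the Sobolev and H\"older inequalities. Let $n\to\infty$.
\end{proof}

\subsection{Energy estimates}

\begin{lemma}\label{test}
For all $K\ge1$ and $r>0$ there is a nonnegative $\psi\in H_0^1(B_r(0))$ such that, with $\delta=|\psi|_2^2$,
\[
|\psi|_4=1,\qquad 0<K\delta\le S,\qquad N_i(\psi)\le S-K\delta\quad(i=1,2).
\]
\end{lemma}

\begin{proof}
For $0<\varepsilon<1$ let $\tau=\varepsilon^2+|x|^2$, $U=\varepsilon/\tau$ and $W=(U-\varepsilon)^+\in H_0^1(B_1(0))$. On $\R^4$, the norm $|U|_4$ does not depend on $\varepsilon$, and $\int U^3=O(\varepsilon)$. Since $U^4-4\varepsilon U^3\le W^4\le U^4$, we get
\begin{equation}\label{W1}
|W|_4^2=|U|_4^2+O(\varepsilon^2),\qquad \|W\|^2\le\|U\|^2=S|U|_4^2.
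\end{equation}
Put $\bar\tau=\varepsilon^2/\tau$. On the support of $W$, that is for $\varepsilon^2\le\tau\le1$, polar coordinates give
\[
W^2=(1-\tau)^2\,\frac{\bar\tau}{\tau},\qquad W^2\,dx=\pi^2\varepsilon^2(1-\tau)^2(1-\bar\tau)\,\frac{d\tau}\tau .
\]
From $1-2\tau-\bar\tau\le(1-\tau)^2(1-\bar\tau)\le1$ we obtain
\begin{equation}\label{W2}
|W|_2^2=\pi^2\varepsilon^2\big(\log\varepsilon^{-2}+O(1)\big).
\end{equation}
The involution $\tau\leftrightarrow\bar\tau$ of $[\varepsilon^2,1]$ preserves the measure $d\tau/\tau$. Therefore
\[
\int_{\varepsilon^2}^1(1-\tau)^2(1-\bar\tau)\log\frac{\bar\tau}{\tau}\,\frac{d\tau}\tau
=\frac12\int_{\varepsilon^2}^1(1-\tau)(1-\bar\tau)(\bar\tau-\tau)\log\frac{\bar\tau}{\tau}\,\frac{d\tau}\tau\ge0,
\]
and so
\begin{equation}\label{W3}
\int W^2\log W^2\ge2\pi^2\varepsilon^2\int_0^1\log(1-\tau)\,\frac{d\tau}\tau=-C\varepsilon^2 .
\end{equation}

Fix $\rho\in(0,r)$ so small that $\lambda_i-\theta_i\log(\rho^2|U|_4^2)\ge K+1$ for $i=1,2$. Let $\psi(x)=W(x/\rho)/(\rho|W|_4)$. Then $|\psi|_4=1$ and $\delta=\rho^2|W|_2^2/|W|_4^2$. By \eqref{W1}, \eqref{W3} and $|W|_4\le|U|_4$,
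\[
N_i(\psi)=\frac{\|W\|^2-\theta_i\rho^2\int W^2\log W^2}{|W|_4^2}-\delta\big(\lambda_i-\theta_i\log(\rho^2|W|_4^2)\big)\le S+O(\varepsilon^2)-(K+1)\delta .
\]
By \eqref{W2}, $\delta\to0$ and $\varepsilon^2=o(\delta)$ as $\varepsilon\to0$. Any small $\varepsilon$ will do.
\end{proof}

\begin{proposition}\label{est}
In case {\rm(I)}:
\begin{enumerate}
\item[\rm(a)] $c<\max g$;
\item[\rm(b)] $c<\max_{s\ge0}\cL(\sqrt s\,u,0)+S^2/(4\mu_2)$ for every nonnegative $u\in H_0^1(\Omega)\setminus\{0\}$, and likewise with the two components exchanged.
\end{enumerate}
In case {\rm(II)}, with $\sigma=\max\{q(X,Y):X,Y\ge0,\ X+Y=1\}$:
\begin{enumerate}
\item[\rm(c)] $c<S^2/(4\sigma)\le\Lambda S^2/4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a ball $B_{2r}(x_0)\subset\Omega$. Take $\psi$ from Lemma \ref{test}, and let $\psi_y=\psi(\cdot-y)\in H_0^1(\Omega)$ for $|y-x_0|\le r$. Constants $C$ below do not depend on $K$ or $\psi$. Each strict inequality has the form $c<c_0+\kappa S^2$ with $\kappa>0$. It suffices to prove
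\begin{equation}\label{goal}
c\le c_0+\kappa(S-K\delta)^2+C\delta .
\end{equation}
Indeed, since $0<K\delta\le S$, the right side is at most $c_0+\kappa S^2-(\kappa SK-C)\delta$, and we can take $K>C/(\kappa S)$.

(a) Choose two translates $\psi_y,\psi_{y'}$ that coincide if $\beta\ge0$ and have disjoint supports if $\beta<0$. By \eqref{Phi} and $\eta\le1$,
\begin{equation}\label{two}
\Phi_{\psi_y,\psi_{y'}}(s,t)\le\frac12(S-K\delta)(s+t)-\frac14q_+(s,t)+\frac{\theta_1+\theta_2}2\,\delta\qquad(s,t\ge0).
\end{equation}
By homogeneity, the maximum of the first two terms together is $S^{-2}(S-K\delta)^2\max g$. This gives \eqref{goal}.

(b) Here $C$ may depend on $u$. By Fubini's theorem, $\int_{B_r(x_0)}\big(\int u^2\psi_y^2\,dx\big)dy\le|u|_2^2\,\delta$. So we can choose $y$ with $\int u^2\psi_y^2\le C\delta$. Let $(s,t)$ maximize $\Phi_{u,\psi_y}$. By \eqref{coer}, \eqref{Phi} and $\delta\le S$,
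\[
0\le\Phi_{u,\psi_y}(s,t)\le C(1+s+t)-\frac\gamma4\big(|u|_4^4s^2+t^2\big).
\]
Thus $s,t\le C$, and the coupling term in $\Phi_{u,\psi_y}(s,t)$ is at most $C\delta$. Consequently
\[
c\le\cL(\sqrt s\,u,0)+\frac t2(S-K\delta)-\frac{\mu_2}4t^2+C\delta\le\cL(\sqrt s\,u,0)+\frac{(S-K\delta)^2}{4\mu_2}+C\delta,
\]
which gives \eqref{goal}.

(c) Take $X,Y\ge0$ with $X+Y=1$ and $q(X,Y)=\sigma$. Inequality \eqref{two} with $y=y'$ holds in case (II) too. Using it at the points $(tX,tY)$, we get
\[
c\le m(\sqrt X\,\psi_y,\sqrt Y\,\psi_y)\le\max_{t\ge0}\Big(\frac t2(S-K\delta)-\frac\sigma4t^2\Big)+C\delta=\frac{(S-K\delta)^2}{4\sigma}+C\delta,
\]
which is \eqref{goal}. Finally, for $X=\sqrt{\Lambda^{-1}-\mu_2}$ and $Y=\sqrt{\Lambda^{-1}-\mu_1}$, definition \eqref{beta2} gives
\[
q(X,Y)-\Lambda^{-1}(X+Y)^2=2XY(\beta-\beta_2)\ge0 .
\]
Hence $\sigma\ge\Lambda^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S3}

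In each case we first find a nonnegative critical point of $\cL$ in $\cN$ at level $\CN$.

\begin{proof}[\bf Existence in case (I)]
Take a minimizing sequence for $m$ with $|u_n|_4=|v_n|_4=1$. Lemma \ref{split} gives $u,v,a,b$ with $|u|_4^4+a^2=|v|_4^4+b^2=1$. For $\xi=(\xi_1,\xi_2)\in T$ write
\[
\Phi(\xi)=\Phi_{u,v}(\xi_1,\xi_2),\qquad E(\xi)=g(a\xi_1,b\xi_2).
\]
Both functions are concave and vanish at $0$, and $\Phi+E\le c$. By \eqref{coer}, the quadratic part of $\Phi+E$ is at most $-\gamma|\xi|^2/4$. So $\Phi+E$ has a maximum point $\bar\xi\in T$.

If $u\ne0$, then $\bar\xi_1>0$, because $\eta'(0+)=+\infty$. If $u=0$, then $\Phi$ does not depend on $\xi_1$. The same applies to $v$ and $\xi_2$. Hence the gradients $p=\nabla\Phi(\bar\xi)$ and $d=\nabla E(\bar\xi)$ exist, and maximality gives
\[
p_1+d_1\le0,\qquad p_2+d_2\le0,\qquad (p+d)\cdot\bar\xi=0 .
\]
A concave function lies below its tangent planes. Adding the two tangent plane inequalities at $\bar\xi$, we find
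\begin{equation}\label{key}
\Phi(\xi)+E(\zeta)\le c+p\cdot\xi+d\cdot\zeta\qquad\text{for all }\xi,\zeta\in T .
\end{equation}
Unlike in \eqref{spl}, the two arguments are now independent.

For the first component, at least one of the following holds:
\[
(A_1)\quad u\ne0\ \text{ and }\ p_1\le0;\qquad\qquad (B_1)\quad a>0\ \text{ and }\ d_1\le0 .
\]
Indeed, if $u=0$, then $a=1$ and $p_1=0$, so $d_1\le0$. If $p_1>0$, then $d_1<0$, so $E$ depends on $\xi_1$ and $a>0$. In the same way one of $(A_2)$, $(B_2)$ holds, these being the conditions for $v,b,p_2,d_2$.

\smallskip
{\bf Case 1.} $(B_1)$ and $(B_2)$ hold. Taking $\xi=0$ in \eqref{key} gives $c\ge\max E=\max g$. This contradicts Proposition \ref{est}(a).

\smallskip
{\bf Case 2.} $(A_1)$ and $(B_2)$ hold, or, symmetrically, $(B_1)$ and $(A_2)$. Taking $\xi=(s,0)$ and $\zeta=(0,S/(\mu_2b))$ gives $c\ge\cL(\sqrt s\,u,0)+S^2/(4\mu_2)$ for all $s\ge0$. This contradicts Proposition \ref{est}(b).

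\smallskip
So $(A_1)$ and $(A_2)$ hold. Then $(u,v)\in\cP$, and $\zeta=0$ in \eqref{key} gives $m(u,v)\le c$. By Lemma \ref{nehari}, $\cL$ has a nonnegative critical point in $\cN$ at level $c=\CN$.
\end{proof}

\begin{proof}[\bf Existence in case (II)]
Take a minimizing sequence with $|u_n|_4^4+|v_n|_4^4=1$, and apply Lemma \ref{split}. Put $\ell=a+b$. Since $q_+(a,b)=q(a,b)\le\sigma\ell^2$, the concave functions
\[
\Phi(t)=\Phi_{u,v}(t,t),\qquad E(t)=\frac S2\ell t-\frac\sigma4\ell^2t^2
\]
satisfy $\Phi+E\le c$ on $[0,\infty)$. Let $t_1$ and $t_2$ be their respective maximum points, with $t_1=\infty$ if $(u,v)=(0,0)$ and $t_2=\infty$ if $\ell=0$. By the normalization, at least one is finite. As $\Phi(0)=E(0)=0$, both functions are nonnegative at $\min\{t_1,t_2\}$.

If $t_2\le t_1$, then $c\ge E(t_2)=S^2/(4\sigma)$, contrary to Proposition \ref{est}(c). So $t_1<t_2$. Then $(u,v)\in\cP$ and $m(u,v)=\Phi(t_1)\le c$. Lemma \ref{nehari} gives a critical point in $\cP$ at level $c$, which we call $(u,v)$ again.

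Suppose that $v=0$. Then $u\ne0$, and the inequality $\log z\le z/e$ yields
\[
S|u|_4^2\le\|u\|^2=\mu_1|u|_4^4+\theta_1\int u^2\log\big(e^{\lambda_1/\theta_1}u^2\big)\le\big(\mu_1+\theta_1e^{\lambda_1/\theta_1-1}\big)|u|_4^4 .
\]
It follows that
\begin{equation}\label{semi}
c=\cL(u,0)-\frac12\cL'(u,0)(u,0)=\frac{\mu_1}4|u|_4^4+\frac{\theta_1}2|u|_2^2\ge\frac{\Lambda S^2}4,
\end{equation}
contrary to Proposition \ref{est}(c). So $v\ne0$, and similarly $u\ne0$. Thus $(u,v)\in\cN\subset\cM$. Since $\cL(u,v)=\inf_\cM\cL$, we conclude that $\cL(u,v)=\CN$.
\end{proof}

\begin{proof}[\bf Minimality and positivity]
Let $(u,v)$ be the solution just found. If $(\varphi_1,\varphi_2)$ is any fully nontrivial solution of \eqref{sys}, then $(|\varphi_1|,|\varphi_2|)\in\cN$, so its energy is at least $\CN$. Hence $(u,v)$ is a least energy solution.

We have $|\Delta u|\le C(1+u^2+v^2)(1+u)$ with $u^2+v^2\in L^2(\Omega)$, and likewise for $v$. By the Br\'ezis--Kato theorem, $u,v\in L^p(\Omega)$ for all $p<\infty$. The $W^{2,p}$ and Schauder estimates then give $u,v\in C^1(\overline\Omega)\cap C^2(\Omega)$. Since $u$ and $v$ are bounded, $\Delta u\le h(u)$ and $\Delta v\le h(v)$ with $h(z)=Cz\log(e+1/z)$. This $h$ satisfies the hypotheses of V\'azquez's theorem, so $u,v>0$ in $\Omega$. Theorem \ref{main} is proved.
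\end{proof}

\begin{remark}\label{sharp}
We show that $\CN=-\infty$ when $\beta<-\sqrt{\mu_1\mu_2}$. Fix $\psi$ and its translates as in the proof of Proposition \ref{est}. By continuity, $\omega=\int\psi_y^2\psi_{y'}^2$ takes every value in $[0,1]$ as $y$ and $y'$ vary. Put $h_i(s)=\mu_is^2+\theta_i\delta s\log s-N_i(\psi)s$. For $s,t>0$, the pair $(\sqrt s\,\psi_y,\sqrt t\,\psi_{y'})$ lies in $\cN$ exactly when
\[
h_1(s)=h_2(t)=|\beta|\,\omega st .
\]
Let $H\to\infty$, and choose $s,t\to\infty$ with $h_1(s)=h_2(t)=H$. Then $H/(st)\to\sqrt{\mu_1\mu_2}<|\beta|$, so for large $H$ we can arrange $|\beta|\omega st=H$. The resulting element of $\cN$ has energy
\[
\frac14\big(\mu_1s^2+\mu_2t^2-2H\big)+\frac\delta2(\theta_1s+\theta_2t)=-\frac\delta4\big(\theta_1s\log s+\theta_2t\log t\big)+O(s+t)\to-\infty .
\]
\end{remark}

\end{document}
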